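\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Singular intersections of quadrics]{An elementary proof of the analytic
Hasse Principle for certain singular intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

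\begin{abstract}
Arala proved an asymptotic formula for the number of integer points on an
intersection of two quadrics in $n\geq10$ variables whose singular locus is a
pair of conjugate points over an imaginary quadratic field. We give a short
proof by the classical circle method, which also covers $n=9$. The minor arcs
are treated by diagonalizing the two forms over a number field and applying the
pigeonhole principle.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{intro}
A projective variety $X/\bQ$ satisfies the \emph{Hasse Principle} if the
existence of points over $\bR$ and over every $\bQ_p$ forces the existence of a
rational point. The \emph{Analytic Hasse Principle} is its quantitative
counterpart, in which the number of points of bounded size is expressed through
local densities. Suppose that $X\subseteq\mathbb{P}^{n-1}$ is cut out by a pair
$\vv{G}=(G_1,G_2)$ of integral quadratic forms. Given a weight $W$ on $\bR^n$,
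one then asks for a $\delta>0$ such that
\begin{equation}
\label{ahp}
\sum_{\substack{\vv{x}\in\bZ^n\\ \vv{G}(\vv{x})=\vv{0}}}
W\left(\frac{\vv{x}}{B}\right)
=\mathfrak{S}\mathfrak{J}B^{n-4}+O(B^{n-4-\delta}).
\end{equation}
Writing $e(x)=e^{2\pi ix}$, the singular integral and the singular series are
\begin{gather*}
\mathfrak{J}=\int_{\bR^2}I(\bbe)\,d\bbe,\quad\text{where}\quad
I(\bbe)=\int_{\bR^n}W(\vv{y})e(\bbe\cdot\vv{G}(\vv{y}))\,d\vv{y},\\
\mathfrak{S}=\prod_p\lim_{k\to\infty}p^{-k(n-2)}
\#\{\vv{b}\in(\bZ/p^k\bZ)^n:\vv{G}(\vv{b})=\vv{0}\}.
\end{gather*}
Table \ref{known} lists some cases in which a formula of this kind is known.

\begin{table}[htbp]
\caption{The Analytic Hasse Principle for pairs of quadrics}
\label{known}
\small
\begin{tabular}{|c|c|c|}
\hline
$n\geq$ & Conditions & Author(s)\\
\hline
$9$ & $X$ non-singular, diagonal forms & Cook \cite{Cook}\\
$11$ & $X$ non-singular & Munshi \cite{Munshi}\\
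$10$ & $X$ non-singular & Li, Rydin Myerson \& Vishe \cite{LRMV}\\
$9$ & $X$ non-singular & Kim \& Yeon \cite{KY}\\
$9$ & two singular points over $\bQ(i)$ & Browning \& Munshi \cite{BM}\\
$10$ & two singular points over $\bQ(\sqrt{D})$, $D<0$ & Arala \cite{Arala}\\
\hline
\end{tabular}
\end{table}

This paper is concerned with the last row. Put $r=n-2$. The main theorem of
\cite{Arala} is stated for the system
\begin{equation}
\label{gen}
\begin{cases}
G_1(\vv{x})=Q_1(x_1,\ldots,x_r)-F(x_{n-1},x_n),\\
G_2(\vv{x})=Q_2(x_1,\ldots,x_r).
\end{cases}
\end{equation}
Here $F$ is the principal binary form of discriminant $D$, and the integral
quadratic forms $Q_1,Q_2$ are a \emph{smooth pair}, meaning that their gradients
are linearly independent at every nonzero common zero in $\overline{\bQ}^r$.

By a \emph{weight} we mean a function $W=g\cdot1_{\mathcal{B}}$, where
$g\in C_c^\infty(\bR^n)$ and $\mathcal{B}$ is a product of bounded intervals. We
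prove the following.

\begin{thm}
\label{main}
Let $n\geq9$ and let $\vv{G}$ be given by \eqref{gen}, where $Q_1,Q_2$ is a
smooth pair and $F$ is any non-singular integral binary quadratic form. Let $W$
be any weight. Then $\mathfrak{S}$ and $\mathfrak{J}$ converge absolutely, and
\eqref{ahp} holds for every $\delta<1/32$.
\end{thm}

This contains \cite[Theorem 1.1]{Arala}, in which $n\geq10$, the value of
$\delta$ is unspecified and the weight has a special shape (see Observation
\ref{weights}). The proof given there decomposes the representation numbers of
$F$ into an Eisenstein part and a cuspidal part. The former is treated by genus
theory and an adaptation of the whole argument of \cite{BM}. The latter requires
two nested $\delta$-symbols, Vorono\"i summation, Deligne's bounds, dual
varieties and the dimension growth theorem.

None of these tools is needed here. Let $\bT=\bR/\bZ$. The left-hand side of
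\eqref{ahp} is the integral over $\bT^2$ of
\[
S(\bal)=\sum_{\vv{x}\in\bZ^n}W\left(\frac{\vv{x}}{B}\right)
e(\bal\cdot\vv{G}(\vv{x})).
\]
Define the major arcs $\fM(Y)\subseteq\bT^2$ to be the set of points
\begin{equation}
\label{arcs}
\bal=\frac{\vv{a}}{q}+\frac{\bbe}{B^2}\qquad
(q\in\mathbb{N},\ \vv{a}\in\bZ^2,\ \bbe\in\bR^2,\ \max\{q,|\bbe|\}\leq Y).
\end{equation}
Theorem \ref{main} is a consequence of the following estimate, in which $S$ is
integrated in absolute value.

\begin{thm}
\label{minor}
Under the hypotheses of Theorem \ref{main}, for $1\leq Y\leq B$ we have
\[
\int_{\bT^2\setminus\fM(Y)}|S(\bal)|\,d\bal\ll B^{n-4+\eps}Y^{-1/4}.
\]
\end{thm}

For diagonal forms such a bound is classical \cite{Cook}. The sum $S$ splits
into $n$ factors. Eight of them are grouped into four pairs and estimated on
average, and a ninth is estimated pointwise. Our forms are diagonal only over a
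number field $L$, so $S$ need not split. However, the lattice point count
produced by Weyl differencing is still bounded by a product of $n$ factors, each
measuring how well a single element of $L\otimes\bR$ can be approximated by
fractions from $L$. The required averages of these factors follow from the fact
that distinct fractions are well spaced.

Several ideas are taken from earlier work. That Weyl's inequality benefits from
diagonalizing over an extension field goes back to Birch and Davenport \cite{BD}.
Bounding the measure of a set of large values by showing that its points repel
each other is the method of Bentkus and G\"otze \cite{BG} and of Rydin Myerson
\cite{Myerson}. The convergence of $\mathfrak{S}$ and $\mathfrak{J}$ is deduced
from the estimate used on the minor arcs, as in \cite{Myerson} and \cite{KY}.
The closest work in overall plan is that of Kim and Yeon \cite{KY}, who treat
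non-singular intersections of $s$ quadrics in $4s+1$ or more variables by
combining a moment bound for a lattice height with a pointwise saving. Their
theorems do not cover the singular system \eqref{gen}, and their moment bound
rests on Margulis inequalities and on sublevel estimates in exterior powers. Its
place is taken here by the elementary Lemma \ref{moment}, which we can use
because two forms can be diagonalized simultaneously.

In \S\ref{prelim} we diagonalize the system and introduce the factors mentioned
above, and in \S\ref{expsums} we bound $S$ by their product. Theorem \ref{minor}
is proved in \S\ref{average} and Theorem \ref{main} in \S\ref{endgame}.
Throughout, $B\geq2$, and $\eps>0$ is arbitrarily small and may change from line
to line. Implied constants depend only on $\vv{G}$, $W$ and $\eps$ unless
otherwise stated. For a real vector, $|\cdot|$ is the maximum norm.

\section{Preliminaries}
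\label{prelim}
Write $\bal\cdot\vv{G}(\vv{x})=\frac12\vv{x}^TA_{\bal}\vv{x}$ with $A_{\bal}$
symmetric. We need the classical diagonalization of a smooth pair in the
following form.

\begin{lemma}
\label{diag}
There exist a number field $L$ with ring of integers $\cO$, matrices $P,R$ with
entries in $\cO$ and nonzero determinant, and linear forms
$\gamma_1,\ldots,\gamma_n\in\cO[\alpha_1,\alpha_2]$, such that:
\begin{enumerate}[label=(\roman*)]
\item $PA_{\bal}=\mathrm{diag}(\gamma_1(\bal),\ldots,\gamma_n(\bal))R$
identically in $\bal$;
\item $\gamma_i$ and $\gamma_j$ are linearly independent over $L$ whenever $i<j$
and $i\leq n-3$;
\item the two coefficients of each $\gamma_j$ are either coprime rational
integers or linearly independent over $\bQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over $\overline{\bQ}$. Some nontrivial linear combination of $Q_1$ and
$Q_2$ has determinant zero. Hence there is a $\vv{v}\neq\vv{0}$ for which
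$\nabla Q_1(\vv{v})$ and $\nabla Q_2(\vv{v})$ are multiples of a single vector
$\vv{u}$. By smoothness $\vv{v}$ is not a common zero, so
$\vv{u}\cdot\vv{v}\neq0$. The decomposition
$\overline{\bQ}^r=\langle\vv{v}\rangle\oplus\vv{u}^\perp$ is orthogonal for both
forms, and so their restrictions to $\vv{u}^\perp$ are again a smooth pair. By
induction $Q_1$ and $Q_2$ can be diagonalized simultaneously.

Diagonalizing $F$ as well, we find an invertible $U$ with
$U^TA_{\bal}U=\mathrm{diag}(\gamma_j(\bal))$, where $\gamma_{n-1}$ and $\gamma_n$
are nonzero multiples of $\alpha_1$. The forms $\gamma_1,\ldots,\gamma_r$ are
pairwise independent, since otherwise $Q_1,Q_2$ would have a singular common zero
supported on two of the new coordinates. At most one of them is a multiple of
$\alpha_1$, and if there is one we label it $\gamma_r$. Then (i) and (ii) hold
with $P=U^T$ and $R=U^{-1}$.

By scaling the rows of $P$ we may scale each $\gamma_j$ freely, and so arrange
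that its coefficients are algebraic integers satisfying (iii). Finally we
multiply $P$ and $R$ by a common denominator, and let $L$ be generated by all the
entries and coefficients.
\end{proof}

Fix these data, and fix a $\bZ$-basis $\omega_1,\ldots,\omega_d$ of $\cO$. The $d$
embeddings $\sigma:L\to\mathbb{C}$ extend to the $\bR$-algebra
$L_\bR=L\otimes_\bQ\bR$, on which we use the norm $|x|=\max_\sigma|\sigma x|$. It
satisfies $|xy|\leq|x||y|$. A nonzero $x\in\cO$ has
$\prod_\sigma|\sigma x|\geq1$, and therefore
\begin{equation}
\label{norm}
|x|\geq1\quad\text{and}\quad|\sigma x|\geq|x|^{1-d}\text{ for all }\sigma.
\end{equation}

\begin{defn}
For $\gamma\in L_\bR$, define $f(\gamma)>0$ by
\[
f(\gamma)^d=\#\left\{(h,z)\in\cO^2:|h|\leq\frac{B}{2},\
|\gamma h-z|\leq\frac{1}{2B}\right\}.
\]
\end{defn}

The pair $(0,0)$ is always counted, and $h$ determines $z$ by \eqref{norm}. Thus
$1\leq f\ll B$. Moreover $f$ is periodic modulo $\cO$, so
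\[
f_j(\bal)=f(\gamma_j(\bal))\qquad(1\leq j\leq n)
\]
are functions on $\bT^2$. Large values of $f$ give good approximations.

\begin{lemma}
\label{approx}
There is a constant $C_0$ such that, if $f(\gamma)>T\geq1$, then there exist
$q,a\in\cO$ with
\begin{equation}
\label{qa}
0<|q|\leq\frac{C_0B}{T}\quad\text{and}\quad|q\gamma-a|\leq\frac{C_0}{BT}.
\end{equation}
\end{lemma}
\begin{proof}
If $(h,z)$ and $(h',z')$ are both counted by $f(\gamma)^d$, then
\[
|hz'-h'z|=|h'(\gamma h-z)-h(\gamma h'-z')|\leq\tfrac12,
\]
so $hz'=h'z$ by \eqref{norm}. All the counted pairs therefore lie on one line
through the origin of $L^2$. It follows that the corresponding points
$(h/B,\,B(\gamma h-z))$ lie in a real subspace of $L_\bR^2$ of dimension $d$.

With respect to a fixed Euclidean structure on $L_\bR^2$, these points lie in a
cube of side $O(1)$ in that subspace, and there are more than $T^d$ of them.
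Cutting the cube into $\lfloor T\rfloor^d$ equal cubes, we find two points at
distance $O(1/T)$. Let $(q,a)$ be the difference of the corresponding pairs. Then
$q\neq0$, because $h$ determines $z$, and \eqref{qa} follows.
\end{proof}

\section{Exponential sums}
\label{expsums}
The next bound replaces the factorization of $S$ that is available for diagonal
forms.

\begin{lemma}
\label{weyl}
We have $|S(\bal)|^2\ll B^{n+\eps}f_1(\bal)\cdots f_n(\bal)$.
\end{lemma}
\begin{proof}
We begin with the usual differencing argument, as in \cite{Birch}. Recall that
$W=g\cdot1_{\mathcal{B}}$. Since $\widehat{g}$ is integrable, Fourier inversion
reduces us to bounding
\[
S'=\sum_{\vv{x}\in\bZ^n\cap B\mathcal{B}}
e\left(\tfrac12\vv{x}^TA_{\bal}\vv{x}+\vv{u}\cdot\vv{x}\right)
\]
uniformly in $\vv{u}\in\bR^n$. Squaring and summing geometric series gives
\[
|S'|^2\ll\sum_{\substack{\vv{h}\in\bZ^n\\|\vv{h}|\ll B}}\prod_{i=1}^n
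\min\left\{B,\|(A_{\bal}\vv{h})_i\|^{-1}\right\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. Fix a small constant
$c>0$ and put
\[
\mathcal{N}=\{(\vv{h},\vv{z})\in\bZ^n\times\bZ^n:|\vv{h}|\leq cB,\
|A_{\bal}\vv{h}-\vv{z}|\leq c/B\}.
\]
Cover the range of $\vv{h}$ by $O(1)$ cubes of side $cB$, and cover
$[-\frac12,\frac12]^n$ by a grid of cubes of side $c/B$. Consider those $\vv{h}$
in a given cube of the first kind for which $A_{\bal}\vv{h}$ lies, modulo
$\bZ^n$, in a given cube of the second kind. Subtracting one of them from all of
them shows that there are at most $\#\mathcal{N}$. Summing over the cubes, we
obtain
\[
|S'|^2\ll(B\log B)^n\#\mathcal{N}.
\]

It remains to show that $\#\mathcal{N}\leq f_1(\bal)\cdots f_n(\bal)$. To a
$d$-tuple of elements $(\vv{h}^{(i)},\vv{z}^{(i)})$ of $\mathcal{N}$ we associate
the vectors
\[
\vv{h}=R\sum_{i=1}^d\omega_i\vv{h}^{(i)}\in\cO^n,\qquad
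\vv{z}=P\sum_{i=1}^d\omega_i\vv{z}^{(i)}\in\cO^n.
\]
They determine the tuple, since $P$ and $R$ are invertible over $L$. By Lemma
\ref{diag}(i), the following identity holds in $L_\bR^n$:
\[
(\gamma_j(\bal)h_j-z_j)_{1\leq j\leq n}
=P\sum_{i=1}^d\omega_i\left(A_{\bal}\vv{h}^{(i)}-\vv{z}^{(i)}\right).
\]
Hence, if $c$ is small enough in terms of $P$, $R$ and the $\omega_i$, each pair
$(h_j,z_j)$ is counted by $f_j(\bal)^d$. Thus
$(\#\mathcal{N})^d\leq\prod_jf_j(\bal)^d$, as required.
\end{proof}

\section{Averaging over the minor arcs}
\label{average}
The following moment bound is the central step of the proof.

\begin{lemma}
\label{moment}
Let $k\in\{1,2\}$, and fix $\bxi\in\cO^k$ whose entries are linearly independent
over $\bQ$. Then, uniformly in $\theta\in L_\bR$,
\[
\int_{\bT^k}f(\theta+\vv{t}\cdot\bxi)^{2k}\,d\vv{t}\ll_{\bxi}B^\eps.
\]
\end{lemma}
\begin{proof}
Write $\gamma(\vv{t})=\theta+\vv{t}\cdot\bxi$. Since $1\leq f\ll B$, by a dyadic
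decomposition it suffices to show that the set
$E=\{\vv{t}:f(\gamma(\vv{t}))>T\}$ has measure $O(T^{-2k}(\log B)^d)$ in $\bT^k$
for $T\geq1$. We may assume that $T$ exceeds a large constant.

For a tuple $H=(H_\sigma)$ of integer powers of $2$, let $E_H$ be the set of
$\vv{t}\in\bR^k$ for which \eqref{qa}, with $\gamma=\gamma(\vv{t})$, has a
solution satisfying $H_\sigma\leq|\sigma q|<2H_\sigma$ for all $\sigma$. This set
is closed and $\bZ^k$-periodic. By \eqref{norm}, every solution of \eqref{qa} has
$B^{1-d}\ll|\sigma q|\ll B$. So Lemma \ref{approx} shows that $E$ is covered by
$O((\log B)^d)$ of the sets $E_H$, and it is enough to prove that each has
measure $O(T^{-2k})$ in $\bT^k$.

The entries of $\bxi$ are linearly independent over $\bR$ in $L_\bR$, so
\[
|\vv{s}|_H=\Big(\sum_\sigma H_\sigma^4\,|\sigma(\vv{s}\cdot\bxi)|^2\Big)^{1/2}
\]
is a Euclidean norm on $\bR^k$. Let $\vv{t},\vv{t}'\in E_H$, with corresponding
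solutions $(q,a)$ and $(q',a')$. Then
\[
qq'\big((\vv{t}-\vv{t}')\cdot\bxi\big)
=(aq'-a'q)+q'\big(q\gamma(\vv{t})-a\big)-q\big(q'\gamma(\vv{t}')-a'\big).
\]
The left-hand side has size $\asymp|\vv{t}-\vv{t}'|_H$. On the right, the last
two terms are $O(T^{-2})$ by \eqref{qa}, while the first is zero or has size at
least $1$ by \eqref{norm}. Hence there is a constant $C$, independent of $B$,
$T$, $H$ and $\theta$, such that
\begin{equation}
\label{gap}
|\vv{t}-\vv{t}'|_H<CT^{-2}\quad\text{or}\quad|\vv{t}-\vv{t}'|_H>C^{-1}.
\end{equation}

In orthonormal coordinates for $|\cdot|_H$, take a cubical grid with spacing
$CT^{-2}$, diameter at most $C^{-1}$, and $\gg T^{2k}$ points. By \eqref{gap},
the translates of $E_H$ by the points of this grid are pairwise disjoint. They
are periodic and all have the same measure in $\bT^k$, so that measure is
$O(T^{-2k})$.
\end{proof}

\begin{prop}
\label{pair}
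If $\gamma_i$ and $\gamma_j$ are linearly independent over $L$, then
\[
\int_{\bT^2}f_i(\bal)^2f_j(\bal)^2\,d\bal\ll B^\eps.
\]
\end{prop}
\begin{proof}
If each of the two forms has coefficients that are linearly independent over
$\bQ$, we apply the Cauchy--Schwarz inequality and Lemma \ref{moment} with $k=2$.
Otherwise, by Lemma \ref{diag}(iii), one of them, say $\gamma_i$, has coprime
integer coefficients. After a substitution in $\mathrm{GL}_2(\bZ)$ we then have
$\gamma_i=\alpha_1$ and $\gamma_j=\xi'\alpha_1+\xi\alpha_2$, with
$\xi,\xi'\in\cO$ and $\xi\neq0$. We integrate first over $\alpha_2$ and then over
$\alpha_1$, using Lemma \ref{moment} with $k=1$ each time.
\end{proof}

We also need a pointwise saving.

\begin{lemma}
\label{point}
If $1\leq Y\leq B$ and $\bal\notin\fM(Y)$, then
$\min\{f_1(\bal),f_2(\bal)\}\ll BY^{-1/2}$.
\end{lemma}
\begin{proof}
Suppose that $f_1(\bal)$ and $f_2(\bal)$ both exceed $T=CBY^{-1/2}$, where
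$C\geq1$. Let $q_1,q_2\in\cO$ be the denominators that Lemma \ref{approx}
provides for $\gamma_1(\bal)$ and $\gamma_2(\bal)$. Then $q_1q_2\gamma_1(\bal)$
and $q_1q_2\gamma_2(\bal)$ are within $O(T^{-2})$ of $\cO$. Let $\Delta\neq0$ be
the determinant of the forms $\gamma_1,\gamma_2$, and put
$\kappa=\Delta q_1q_2\in\cO$. We have $0<|\kappa|\ll B^2T^{-2}$, and by Cramer's
rule $\kappa\alpha_1$ and $\kappa\alpha_2$ are within $O(T^{-2})$ of $\cO$.

Some coordinate of $\kappa$ in the basis $\omega_1,\ldots,\omega_d$ equals $\pm q$
for a positive integer $q$. Reading off that coordinate gives
\[
q\ll B^2T^{-2}=C^{-2}Y,\qquad
\|q\alpha_1\|,\|q\alpha_2\|\ll T^{-2}=C^{-2}YB^{-2}.
\]
For a large enough constant $C$ this contradicts $\bal\notin\fM(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minor}]
Consider first those $\bal$ for which $f_1(\bal)\ll BY^{-1/2}$. Using Lemma
\ref{weyl}, together with $f_j\ll B$ for $j\geq10$, we have
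\[
|S(\bal)|\ll B^{n-4+\eps}Y^{-1/4}\prod_{j=2}^5
\big(f_j(\bal)f_{j+4}(\bal)\big)^{1/2}.
\]
By H\"older's inequality, Lemma \ref{diag}(ii) and Proposition \ref{pair}, the
integral of the product over $\bT^2$ is at most
\[
\prod_{j=2}^5\left(\int_{\bT^2}f_j(\bal)^2f_{j+4}(\bal)^2\,d\bal\right)^{1/4}
\ll B^\eps.
\]
Those $\bal$ for which $f_2(\bal)\ll BY^{-1/2}$ are treated by interchanging the
indices $1$ and $2$. By Lemma \ref{point}, the two cases cover
$\bT^2\setminus\fM(Y)$.
\end{proof}

\section{End of the proof}
\label{endgame}
\begin{proof}[Proof of Theorem \ref{main}]
From now on $\vv{a}$ runs over pairs modulo $q$ with $\gcd(a_1,a_2,q)=1$. Put
\[
S_q(\vv{a})=q^{-n}\sum_{\vv{b}\,(\mathrm{mod}\,q)}
e\left(\frac{\vv{a}\cdot\vv{G}(\vv{b})}{q}\right).
\]
Let $1\leq Y\leq B^{1/8}$. Distinct points $\vv{a}/q\in\bT^2$ with $q\leq Y$ are
at distance at least $Y^{-2}>2YB^{-2}$. Hence \eqref{arcs} parametrizes $\fM(Y)$
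bijectively, and $\fM(Y)$ has measure $O(Y^5B^{-4})$.

For $\bal\in\fM(Y)$, split $S(\bal)$ into residue classes modulo $q$. Each class
gives a Riemann sum of mesh $q/B$ for $I(\bbe)$. The integrand is bounded and has
gradient $O(Y)$ inside $\mathcal{B}$, and the cells meeting the boundary of
$\mathcal{B}$ have total volume $O(q/B)$. Therefore
\begin{equation}
\label{major}
S\left(\frac{\vv{a}}{q}+\frac{\bbe}{B^2}\right)
=B^nS_q(\vv{a})I(\bbe)+O(B^{n-1}Y^2).
\end{equation}
Integrating this over $\fM(Y)$ and applying Theorem \ref{minor}, we find that
\begin{equation}
\label{trunc}
B^{4-n}\int_{\bT^2}S(\bal)\,d\bal
=\sum_{q\leq Y}\sum_{\vv{a}}S_q(\vv{a})\int_{|\bbe|\leq Y}I(\bbe)\,d\bbe
+O\left(\frac{Y^7}{B}+\frac{B^\eps}{Y^{1/4}}\right).
\end{equation}

To remove the truncation, define for $Z\geq1$
\[
\Sigma(Z)=\sum_{q\geq1}\sum_{\vv{a}}|S_q(\vv{a})|
\int_{Z<\max\{q,|\bbe|\}\leq2Z}|I(\bbe)|\,d\bbe.
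\]
This quantity does not depend on $B$, so we may estimate it by taking
$B=(2Z)^8$. With that choice, \eqref{major} and Theorem \ref{minor} give
\[
\Sigma(Z)=B^{4-n}\int_{\fM(2Z)\setminus\fM(Z)}|S(\bal)|\,d\bal
+O\left(\frac{Z^7}{B}\right)\ll Z^{-1/4+\eps}.
\]
Summing over $Z=1,2,4,\ldots$ shows that
\[
\sum_{q\geq1}\sum_{\vv{a}}\int_{\bR^2}|S_q(\vv{a})I(\bbe)|\,d\bbe<\infty.
\]
The term $q=1$ shows that $\mathfrak{J}$ converges absolutely. Applying the same
bound to a weight with $I(0)\neq0$ shows that $\sum_q\sum_{\vv{a}}S_q(\vv{a})$
converges absolutely. Its inner sum is multiplicative in $q$ by the Chinese
Remainder Theorem, and orthogonality gives
\[
\sum_{q\mid p^k}\sum_{\vv{a}}S_q(\vv{a})
=p^{-k(n-2)}\#\{\vv{b}\in(\bZ/p^k\bZ)^n:\vv{G}(\vv{b})=\vv{0}\}.
\]
So the series equals $\mathfrak{S}$. Summing over $Z=Y,2Y,4Y,\ldots$, we see that
the main term in \eqref{trunc} is $\mathfrak{S}\mathfrak{J}+O(Y^{-1/4+\eps})$.
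The choice $Y=B^{1/8}$ now yields
\[
\int_{\bT^2}S(\bal)\,d\bal
=\mathfrak{S}\mathfrak{J}B^{n-4}+O(B^{n-4-1/32+\eps}).\qedhere
\]
\end{proof}

We close with two observations, neither of which was used above.

\begin{obs}
\label{weights}
In \cite{Arala} the form $F$ is positive definite of discriminant $D$, and
solutions are counted with a smooth weight $w$ in the first $r$ variables, on
whose support $Q_1\gg1$ and $|\nabla Q_2|\gg1$. The last two variables are then
automatically $O(B)$. That count is therefore ours with
$W=w(y_1,\ldots,y_r)1_{[-C,C]^2}(y_{n-1},y_n)$ for large $C$, or with any smooth
cutoff that equals $1$ on this square.

The constants also agree. Since $I$ is integrable, Fourier inversion shows that
$\mathfrak{J}$ is the limit of
$(2\eta)^{-2}\int_{|\vv{G}(\vv{y})|\leq\eta}W(\vv{y})\,d\vv{y}$ as $\eta\to0$. As
the ellipse $F\leq m$ has area $2\pi m/\sqrt{|D|}$, this gives the value found in
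\cite[\S7]{Arala}, namely
\[
\mathfrak{J}=\frac{2\pi}{\sqrt{|D|}}\lim_{\eta\to0}\frac{1}{2\eta}
\int_{|Q_2(\vv{y})|\leq\eta}w(\vv{y})\,d\vv{y}.
\]
\end{obs}

\begin{obs}
The shape of \eqref{gen} was used only in Lemma \ref{diag}. With $F$ omitted, the
proof of that lemma applies to any smooth pair. Our argument therefore also gives
\eqref{ahp} for non-singular intersections of two quadrics in $n\geq9$ variables,
which is the case $s=2$ of the asymptotic formula of Kim and Yeon \cite{KY}.
\end{obs}

\begin{thebibliography}{99}

\bibitem{Arala}
N. Arala, \emph{The analytic Hasse Principle for certain singular intersections
of quadrics in $\mathbb{P}^9$}, arXiv preprint, October 2023.

\bibitem{BG}
V. Bentkus and F. G\"otze, \emph{Lattice point problems and distribution of
values of quadratic forms}, Ann. of Math. (2) \textbf{150} (1999), 977--1027.

\bibitem{Birch}
B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A
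\textbf{265} (1962), 245--263.

\bibitem{BD}
B. J. Birch and H. Davenport, \emph{Note on Weyl's inequality}, Acta Arith.
\textbf{7} (1962), 273--277.

\bibitem{BM}
T. D. Browning and R. Munshi, \emph{Rational points on singular intersections of
quadrics}, Compos. Math. \textbf{149} (2013), 1457--1494.

\bibitem{Cook}
R. J. Cook, \emph{Simultaneous quadratic equations}, J. London Math. Soc. (2)
\textbf{4} (1971), 319--326.

\bibitem{KY}
W. Kim and K. Yeon, \emph{On systems of quadratic forms in many variables},
preprint, 2026, arXiv:2611.40098.

\bibitem{LRMV}
J. Li, S. L. Rydin Myerson and P. Vishe, \emph{A two-dimensional delta symbol
method and its application to pairs of quadratic forms}, preprint, 2024,
arXiv:2411.11355.

\bibitem{Munshi}
R. Munshi, \emph{Pairs of quadrics in 11 variables}, Compos. Math. \textbf{151}
(2015), 1189--1214.

\bibitem{Myerson}
S. L. Rydin Myerson, \emph{Quadratic forms and systems of forms in many
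variables}, Invent. Math. \textbf{213} (2018), 205--235.

\end{thebibliography}
\end{document}
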